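\documentclass[11pt,a4paper]{article}

\usepackage[hmargin=24mm,vmargin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[unicode,colorlinks=true,allcolors=blue!45!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Dense Exact Factorizations\\ of Groups of Arbitrary Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a countable nondiscrete Hausdorff topological group,
whatever its weight, has an exact factorization into two dense thin
subsets whenever the filter of neighborhoods of its identity has the
Baire property. This covers all analytic topologies and all groups
with an infinite precompact subset. The condition is necessary and
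sufficient for a generic exact factorization to have dense factors.
The result comes from a strengthening of Kabenyuk's extension theorem
in which both factors meet every product $UV$ of members of a
prescribed $\sigma$-compact family of infinite sets. We also factor
every infinite precompact group into two dense subsets of full
cardinality, answering a question of Protasov. Some hypothesis on the
topology is needed: we construct counterexamples in ZFC in every
uncountable cardinality, and a countable one from a $Q$-point.
\end{abstract}

\section*{Introduction}

A factorization $G=AB$ of a group into subsets is exact when each
element is a product $ab$ in only one way. If $G$ is a topological
group, one may ask for both factors to be dense. This is a strong form
of resolvability, since the sets $aB$, $a\in A$, then partition $G$
into dense subsets.

Protasov and Slobodianiuk~\cite{PS} obtained such a factorization for
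every group of uncountable cardinality $\kappa$ whose topology has
weight at most $\kappa$ and no nonempty open set of cardinality less
than $\kappa$. Kabenyuk~\cite{K1} recently settled the case
$\kappa=\aleph_0$. His main theorem extends any finite partial exact
factorization of a countably infinite group to an exact factorization
whose factors have infinite intersection with each of countably many
prescribed infinite sets. In~\cite{K2} he showed that the factors can
also be made thin. These constructions treat the members of a base one
at a time, which is the reason for the bound on the weight. The bound
already excludes the integers with the Bohr topology.

For larger weights, weaker statements were known. Malykhin and
Protasov~\cite{MP} partitioned every infinite precompact group of
cardinality $\kappa$ into $\kappa$ dense sets.
Protasov~\cite{Pthin} found a dense thin subset in every countably
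infinite precompact group. In~\cite{Pbox} he proved that a precompact
group of infinite cardinality $\kappa$ has an exact factorization $AB$
with $B$ dense and $A$ of any prescribed infinite cardinality less than
$\kappa$. He asked whether $|A|=\kappa$ is
possible~\cite[Question~1]{Pbox}. In the negative direction, Martin's
axiom yields a countable nondiscrete group without two disjoint dense
subsets~\cite{Malykhin}, and hence without a dense exact factorization.

Theorem~\ref{thm:main} strengthens the main theorem of~\cite{K1} and
its thin version by allowing continuum many sets to be met. It replaces
countable weight by the Baire property of the neighborhood filter,
and Theorem~\ref{thm:baire} shows that this is exactly the condition
under which a generic factorization has dense factors.
Theorem~\ref{thm:bounded} treats all cardinalities and answers
Protasov's question, with both factors dense.
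Theorem~\ref{thm:counter} shows that the bound on the weight cannot
simply be deleted. One point remains undecided: we do not know whether
a \emph{countable} counterexample exists in ZFC alone.

The main new step is Lemma~\ref{lem:compact}. It enlarges a finite
factor by a finite set that meets all the products $UV$ arising from a
compact family. Its proof combines compactness with an application of
the Lov\'asz local lemma modeled on that of Bernshteyn~\cite{Bern}.
To make the product of the factors cover the group, we use Kabenyuk's
extension lemma. In the uncountable case we use the chains of subgroups
from~\cite{PS}, with a new choice of coset representatives.

\section{Main results and notation}

The identity element is written $e$, and neighborhoods need not be
open. For $A,B\subseteq G$, we call $AB$ a \emph{partial exact
factorization} if no element has two different representations $ab$
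with $a\in A$, $b\in B$. It is an \emph{exact factorization of $G$}
if also $AB=G$. A set $C$ is \emph{thin} if $hC\cap C$ and $Ch\cap C$
are finite whenever $h\ne e$.

For countable $G$ we identify $\mathcal P(G)$ with the compact space
$\{0,1\}^G$. Thus a family of subsets of $G$ may be compact,
$\sigma$-compact, analytic, or meager, or have the Baire property.
The finite sets are dense in $\mathcal P(G)$, so every
$\sigma$-compact family of infinite sets is meager.

\begin{theorem}\label{thm:main}
Let $G$ be a countably infinite group, let $\mathcal X$ be an at most
countable family of infinite subsets of $G$, and let $\mathcal U$ be a
$\sigma$-compact family of infinite subsets of $G$. Then any partial
exact factorization $A_0B_0$ with finite nonempty factors can be
extended to an exact factorization $G=AB$ with infinite thin factors
such that
\begin{itemize}
\item[\textup{(a)}] $A\cap X$ and $B\cap X$ are infinite for all
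$X\in\mathcal X$;
\item[\textup{(b)}] $A\cap UV$ and $B\cap UV$ are infinite for all
$U,V\in\mathcal U$.
\end{itemize}
\end{theorem}

Part~(a) is \cite[Theorem~1.1]{K1}, and thinness was added
in~\cite[Theorem~2]{K2}. The new assertion is~(b).

Let $\mathcal E(G)$ be the set of pairs $(A,B)$ forming an exact
factorization of $G$. For countable $G$ it is a $G_\delta$ subset of
$\mathcal P(G)^2$, and hence a Polish space.

\begin{theorem}\label{thm:baire}
Let $G$ be a countably infinite Hausdorff topological group, and let
$\mathcal N$ be the family of all neighborhoods of $e$. The following
are equivalent:
\begin{itemize}
\item[\textup{(i)}] $G$ is nondiscrete and $\mathcal N$ has the Baire
property;
\item[\textup{(ii)}] the pairs with both factors dense form a comeager
subset of $\mathcal E(G)$.
\end{itemize}
If these conditions hold, then any partial exact factorization with
finite nonempty factors can be extended to an exact factorization of
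$G$ into two dense thin subsets.
\end{theorem}

A subset $X$ of a topological group is \emph{$\kappa$-bounded} if for
every neighborhood $V$ of $e$ there is a set $Q$ with $|Q|<\kappa$ and
$X\subseteq QV\cap VQ$. The $\aleph_0$-bounded sets are called
\emph{precompact}.

\begin{theorem}\label{thm:bounded}
Let $G$ be a group of infinite cardinality $\kappa$, and let
$\mathcal X$ be a family of at most $\kappa$ subsets of $G$, each of
cardinality $\kappa$, with $G\in\mathcal X$. Then any partial exact
factorization $A_0B_0$ with finite nonempty factors can be extended to
an exact factorization $G=AB$ such that
\[
 |A\cap X|=|B\cap X|=\kappa\quad(\forall X\in\mathcal X),
\]
and both $A$ and $B$ are dense in every group topology on $G$ in which
some member of $\mathcal X$ is $\kappa$-bounded.
\end{theorem}

A \emph{$Q$-point} is a nonprincipal ultrafilter on $\omega$ which, for
every partition of $\omega$ into finite sets, has a member meeting
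each part at most once. The continuum hypothesis implies that
$Q$-points exist, but ZFC does not~\cite{Miller}.

\begin{theorem}\label{thm:counter}
Let $\kappa$ be an uncountable cardinal, or let $\kappa=\aleph_0$ and
assume that a $Q$-point exists. Then there is a Hausdorff abelian
topological group in which every nonempty open set has cardinality
$\kappa$ and no two dense subsets form a partial exact factorization.
\end{theorem}

The next examples show what part~(b) adds and why several natural
strengthenings fail.

\begin{example}[The Bohr topology]
Let $\mathcal X$ be a countable family of infinite subsets of
$\mathbb Z$. By Weyl's theorem, there is a real $\theta$ such that
$\theta X$ is dense modulo $1$ for every $X\in\mathcal X$. The Bohr open
set $\{m:\operatorname{dist}(m\theta,\mathbb Z)<1/4\}$ then contains no
member of $\mathcal X$. So the method of~\cite{K1} does not apply to
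the Bohr topology, even with a base replaced by an arbitrary countable
family. Theorem~\ref{thm:bounded} shows that $\mathbb Z$ is nevertheless
the direct sum of two Bohr dense sets.
\end{example}

\begin{example}[Products are needed]
The syndetic subsets of $\mathbb Z$ (those unbounded in both directions
and with bounded gaps) form a $\sigma$-compact family. If $A+B$ is a
partial exact factorization and $b,b'\in B$ are distinct, then no two
points of $A$ differ by $b-b'$, so $\mathbb Z\setminus A$ is syndetic.
Thus $UV$ cannot be replaced by $U$ in~(b).

Similarly, Theorem~\ref{thm:baire} fails for left topological groups.
Refine the profinite topology of $\mathbb Z$ by declaring all sets of
density zero closed. The result is a nondiscrete Hausdorff translation
invariant topology with a Borel neighborhood filter. A dense set has
positive upper density, so it cannot have infinitely many pairwise
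disjoint translates. Hence there is no dense exact factorization.
\end{example}

\begin{example}[Three factors]
Let $G$ consist of the maps $z\mapsto\lambda z+t$, where $t$ ranges over
$\mathbb Q$ with the usual topology and $\lambda$ over the discrete
group $\mathbb Q^\times$. This is a nondiscrete topological group of
countable weight, and the translations form an open subgroup $T$.
Let $A,B,C$ be dense. Take distinct $a,a'\in A\cap T$ and distinct
$c,c'\in C\cap T$. The solutions $b$ of
\[
 b^{-1}(a'^{-1}a)b=c'c^{-1}
\]
form a coset of $T$, so one of them lies in $B$. For this $b$ we have
$abc=a'bc'$. Thus $G$ has no exact factorization into three or more
dense subsets.
\end{example}

\section{A combinatorial lemma on independent sets}

\subsection{The Lov\'asz local lemma}

We need the symmetric form of the lemma of Erd\H os and Lov\'asz;
see~\cite[Corollary~5.1.2]{AS}.

\begin{theorem}[Local lemma]\label{thm:LLL}
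Consider finitely many events, each of probability at most $p$.
Suppose that each of them is mutually independent of all the others
with at most $D$ exceptions. If $3p(D+1)\leq1$, then with positive
probability none of the events occurs.
\end{theorem}

\subsection{Independent sets meeting translates}

A set of vertices of a graph $\Gamma$ is \emph{independent} if it
contains no edge. We write $N_\Gamma[S]$ for the set $S$ together with
all neighbors of its points. The following lemma is a version for
graphs of \cite[Theorem~1.2]{Bern}, and the proof follows the same plan.

\begin{lemma}\label{lem:translates}
For every $d\geq0$ there is an integer $n=n(d)\geq1$ with the following
property. Let $\Gamma$ be a graph on a group $G$ with all degrees at
most $d$, and let $P,I\subseteq G$ be finite with $|P|=n$. Then some
independent set $S\subseteq PI$ meets $Px$ for every $x\in I$.
\end{lemma}

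\begin{proof}
Put $c=d^2+1$, and choose $n$ so large that
\begin{equation}\label{eq:n}
 3cn^2\bigl(1-2^{-d-1}\bigr)^{n/c}\leq1.
\end{equation}
We work in the finite subgraph induced on $PI$. A ball of radius $2$
in this graph has at most $c$ vertices. Mark the vertices independently
with probability $1/2$, and let $S$ consist of the marked vertices
that have no marked neighbor. The set $S$ is independent, and each
vertex belongs to it with probability at least $2^{-d-1}$.

For $x\in I$, let $E_x$ be the event $S\cap Px=\varnothing$. A greedy
choice gives at least $n/c$ vertices of $Px$ at pairwise distances
greater than $2$. The events that these vertices belong to $S$ depend
on disjoint sets of marks. Hence
\[
 \Pr(E_x)\leq\bigl(1-2^{-d-1}\bigr)^{n/c}.
\]
The event $E_x$ is determined by the marks within distance $1$ of $Px$.
It is therefore mutually independent of the events $E_y$ for which
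$Py$ is at distance greater than $2$ from $Px$. At most $cn$ vertices
are within distance $2$ of $Px$, and a vertex $v$ lies in $Py$ only if
$y\in P^{-1}v$. So there are at most $cn^2$ exceptional values of $y$,
including $x$ itself. By~\eqref{eq:n} and Theorem~\ref{thm:LLL}, some
marking avoids all the events $E_x$.
\end{proof}

\subsection{A lemma on compact families}

\begin{lemma}\label{lem:compact}
Let $\mathcal K$ be a compact family of infinite subsets of a countable
group $G$, let $\Gamma$ be a graph of bounded degree on $G$, and let
$E\subseteq G$ be finite. Then there is a finite independent set
$S\subseteq G\setminus E$ such that
\[
 S\cap UV\ne\varnothing\quad(\forall U,V\in\mathcal K).
\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal K\ne\varnothing$. If $F\subseteq G$ is
finite, the open sets $\{V:x\in V\}$ with $x\notin F$ cover
$\mathcal K$. By compactness,
\begin{equation}\label{eq:block}
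 \text{some finite set $I\subseteq G\setminus F$ meets every member
 of $\mathcal K$.}
\end{equation}
Let $d$ bound the degrees of $\Gamma$, and put $n=n(d)$. Applying
\eqref{eq:block} $n$ times, we obtain a finite set $T$ with
$|U\cap T|\geq n$ for all $U\in\mathcal K$. List the $n$-element subsets
of $T$ as $P_1,\ldots,P_r$.

We choose finite sets $I_j,S_j$ for $j=1,\ldots,r$ in turn. Put
\[
 F_j=E\cup N_\Gamma[S_1\cup\cdots\cup S_{j-1}].
\]
By~\eqref{eq:block}, there is a finite set $I_j$ that is disjoint from
$P_j^{-1}F_j$ and meets every member of $\mathcal K$. By
Lemma~\ref{lem:translates}, there is an independent set
$S_j\subseteq P_jI_j$ meeting $P_jx$ for every $x\in I_j$.
Since $S_j\cap F_j=\varnothing$, the union $S=S_1\cup\cdots\cup S_r$ is
independent and disjoint from $E$.

Given $U,V\in\mathcal K$, choose $j$ with $P_j\subseteq U$ and then
$x\in V\cap I_j$. The set $S_j$ meets $P_jx\subseteq UV$.
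\end{proof}

\section{Construction of the factorization}

\subsection{Extending a partial factorization}

For finite $A,B\subseteq G$, define two graphs on $G$. Distinct points
$u,v$ are adjacent in $\Gamma^B$ if $uB\cap vB\ne\varnothing$, and in
$\Gamma_A$ if $Au\cap Av\ne\varnothing$. Their degrees are at most
$|B|^2$ and $|A|^2$, respectively. The product $AB$ is a partial exact
factorization if and only if $A$ is independent in $\Gamma^B$, or
equivalently, $B$ is independent in $\Gamma_A$. Since $\Gamma^B$ does
not depend on $A$, we can use Lemma~\ref{lem:compact} to enlarge one
factor while the other stays fixed. To represent a given element we
quote the following result.

\begin{lemma}[Kabenyuk {\cite[Lemma~5.1]{K1}}]\label{lem:extension}
Suppose that $AB$ is a partial exact factorization in an infinite group
$G$, that $A,B$ are finite and nonempty, and that $g\in G\setminus AB$.
Then $(A\cup\{x\})(B\cup\{x^{-1}g\})$ is a partial exact factorization
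for infinitely many $x\in G$.
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $G=\{g_0,g_1,\ldots\}$, and express $\mathcal U$ as the union of
compact families $\mathcal K_0\subseteq\mathcal K_1\subseteq\cdots$.
Let $X_0,X_1,\ldots$ list each member of $\mathcal X\cup\{G\}$
infinitely many times. Let $\Theta_k$ be the graph on $G$ whose edges
are the pairs $\{u,g_iu\}$ and $\{u,ug_i\}$ with $i\leq k$ and
$g_i\ne e$. Its degrees are at most $4(k+1)$.

Suppose that a finite partial exact factorization $A_kB_k$ is given.
Stage $k$ has three steps.

First, let $\Gamma$ be the union of $\Theta_k$ and $\Gamma^{B_k}$.
Lemma~\ref{lem:compact} gives a finite $\Gamma$-independent set $S$,
disjoint from $N_\Gamma[A_k]$, that meets $UV$ for all
$U,V\in\mathcal K_k$. Choose $a\in X_k\setminus N_\Gamma[A_k\cup S]$
and put $A'=A_k\cup S\cup\{a\}$. Then $A'$ is independent in
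$\Gamma^{B_k}$, so $A'B_k$ is a partial exact factorization.

Second, enlarge $B_k$ to a set $B'$ in the same way, using the union
of $\Theta_k$ and $\Gamma_{A'}$. Then $A'B'$ is a partial exact
factorization.

Third, if $g_k\notin A'B'$, use Lemma~\ref{lem:extension} to add $x$ to
$A'$ and $x^{-1}g_k$ to $B'$, where
\[
 x\notin N_{\Theta_k}[A'],\qquad x^{-1}g_k\notin N_{\Theta_k}[B'].
\]
These conditions exclude only finitely many values of $x$. Denote the
factors at the end of the stage by $A_{k+1},B_{k+1}$.

Let $A=\bigcup_kA_k$ and $B=\bigcup_kB_k$. An increasing union of
partial exact factorizations is again one, and $g_k\in A_{k+1}B_{k+1}$.
So $G=AB$ is exact. At stage $k$ each factor receives a new point of
$X_k$, which proves~(a) and shows that the factors are infinite.
Any $U,V\in\mathcal U$ belong to $\mathcal K_k$ for all large $k$, and
at each such stage both factors receive a new point of $UV$.
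This proves~(b).

It remains to check thinness. No point added to the first factor at
stage $l$ is $\Theta_l$-adjacent to another point of $A_{l+1}$.
If $h=g_k\ne e$, then $u$ and $hu$ are adjacent in $\Theta_l$ for all
$l\geq k$. So if both belong to $A$, both already belong to $A_k$.
Hence $hA\cap A$ is finite. The same argument applies to $Ah\cap A$
and to the factor $B$.
\end{proof}

\subsection{Topological consequences}

We use Talagrand's description of filters with the Baire
property~\cite[Th\'eor\`eme~21]{Tal}; see also~\cite[Section~4.1]{BJ}.

\begin{theorem}[Talagrand]\label{thm:tal}
Let $\mathcal F$ be a proper filter on a countably infinite set,
containing all cofinite sets. If $\mathcal F$ has the Baire property,
then the set has a partition into finite sets $I_0,I_1,\ldots$ such
that every member of $\mathcal F$ meets all but finitely many $I_m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:baire}]
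Let $\mathcal Z\subseteq\mathcal P(G)^2$ be the compact space of all
partial exact factorizations, empty factors being allowed. It has a
base consisting of the nonempty sets
\[
 [C,D;T]=\{(A,B)\in\mathcal Z:A\cap T=C,\ B\cap T=D\},
\]
where $T$ is finite, $C,D\subseteq T$, and $(C,D)\in\mathcal Z$.

For $g\in G$, the condition $g\in AB$ defines a dense open subset of
$\mathcal Z$. Indeed, given $[C,D;T]$, first add a point outside $T$
to each empty factor. If $g$ is not yet represented, apply
Lemma~\ref{lem:extension} with $x\notin T\cup gT^{-1}$. Thus
$\mathcal E(G)$ is a dense $G_\delta$ subset of $\mathcal Z$. In
particular, its subsets are comeager in $\mathcal E(G)$ exactly when
they are comeager in $\mathcal Z$.

Assume~(i). The family $\{U:U\cup\{e\}\in\mathcal N\}$ is a proper
filter containing the cofinite sets. It is the union of $\mathcal N$
and the image of $\mathcal N$ under $U\mapsto U\mathbin\triangle\{e\}$,
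so it has the Baire property. Take the sets $I_m$ from
Theorem~\ref{thm:tal}. Let $\mathcal U$ consist of all sets $gU$, where
$g\in G$ and $U$ meets all but finitely many $I_m$. For fixed $g$ and
$k$, the sets $gU$ with $U$ meeting every $I_m$, $m\geq k$, form a
compact family of infinite sets. Hence $\mathcal U$ is $\sigma$-compact.

By continuity of multiplication, every nonempty open set contains
$(gV)V$ for some $g\in G$ and $V\in\mathcal N$, and both $gV$ and $V$
belong to $\mathcal U$. So a set meeting all products of two members
of $\mathcal U$ is dense. The last assertion of the theorem now follows
from Theorem~\ref{thm:main}.

To obtain~(ii), write $\mathcal U$ as an increasing union of compact
families $\mathcal K_k$. Let $W_k$ be the set of pairs in $\mathcal Z$
in which each factor has a finite subset meeting $UV$ for all
$U,V\in\mathcal K_k$. This set is open. It meets each $[C,D;T]$:
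enlarge $C$ by Lemma~\ref{lem:compact} with $\Gamma=\Gamma^D$ and
$E=T\cup N_\Gamma[C]$, and then enlarge $D$ in the same way. Hence
$\mathcal E(G)\cap\bigcap_kW_k$ is comeager, and all its members have
dense factors.

Conversely, assume~(ii). Take dense open subsets
$O_0\supseteq O_1\supseteq\cdots$ of $\mathcal Z$ such that all pairs
in their intersection have dense factors. We construct finite sets
$\varnothing=T_0\subsetneq T_1\subsetneq\cdots$ with union $G$.
Given $T_m$, choose for each of the finitely many basic sets
$[C,D;T_m]$ a basic set
\[
 [C^*,D^*;T^*]\subseteq[C,D;T_m]\cap O_m,\qquad T^*\supseteq T_m.
\]
Let $T_{m+1}$ contain all these sets $T^*$, a point outside $T_m$, and
the $m$th element of a fixed enumeration of $G$. Put
$I_m=T_{m+1}\setminus T_m$.

Suppose that some $U\in\mathcal N$ is disjoint from $I_m$ for all $m$
in an infinite set $M$. Start with the pair $(\varnothing,\varnothing)$.
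At step $m$, replace the current pair $(C,D)$ of subsets of $T_m$ by
$(C^*,D^*)$ if $m\in M$, and leave it unchanged otherwise. The union
$(A,B)$ of these pairs belongs to $O_m$ for all $m\in M$, and hence for
all $m$. But $A\subseteq\bigcup_{m\in M}I_m$ is disjoint from $U$,
although it is dense. This contradiction shows that every neighborhood
of $e$ meets all but finitely many $I_m$. So $\mathcal N$ lies in a
$\sigma$-compact family of infinite sets. Therefore $G$ is nondiscrete
and $\mathcal N$ is meager, which gives~(i).
\end{proof}

The next lemma rests on the familiar pigeonhole argument for
precompact sets; compare the vast sets of Reznichenko and
Sipacheva~\cite{RS}.

\begin{lemma}\label{lem:precompact}
Let $X$ be an infinite subset of a countable group $G$. There is a
$\sigma$-compact family $\mathcal U_X$ of infinite subsets of $G$ that
contains every nonempty open set, and every neighborhood of $e$, of
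every group topology in which $X$ is precompact.
\end{lemma}

\begin{proof}
For $g\in G$ and $r\geq2$, let $\mathcal K(g,r)$ consist of the sets
$U$ such that every $r$-element subset of $X$ contains distinct $x,y$
with $gx^{-1}y\in U$. This family is compact and closed under
supersets. It contains no finite set $U$: one can choose $r$ points of
$X$ successively so that $gx^{-1}y\notin U$ for all distinct chosen
$x,y$, since each chosen point forbids only finitely many others.
Let $\mathcal U_X$ be the union of all the families $\mathcal K(g,r)$.

Suppose that $X$ is precompact and $W$ is a neighborhood of $e$.
Choose a neighborhood $V$ with $V^{-1}V\subseteq W$ and a finite set
$Q$ with $X\subseteq QV$. Among any $|Q|+1$ points of $X$, two points
$x,y$ lie in the same set $qV$, and then $x^{-1}y\in W$. So
$gW\in\mathcal K(g,|Q|+1)$ for every $g\in G$.
\end{proof}

Recall that $\mathfrak b\geq\aleph_1$ is the least cardinality of a
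family of functions $\omega\to\omega$ that is not eventually dominated
by a single function.

\begin{corollary}
A countable nondiscrete Hausdorff topological group $G$ has an exact
factorization into two dense thin subsets in each of the following
cases:
\begin{itemize}
\item[\textup{(1)}] the topology is an analytic (for example, Borel)
subset of $\mathcal P(G)$;
\item[\textup{(2)}] the weight of $G$ is less than $\mathfrak b$;
\item[\textup{(3)}] $G$ has an infinite precompact subset.
\end{itemize}
\end{corollary}

\begin{proof}
We check that $\mathcal N$ has the Baire property. In case~(1), it is
the projection of the analytic set
$\{(U,O):O\text{ is open},\ e\in O\subseteq U\}$, and analytic sets have
the Baire property.

In case~(2), write $G=\{g_0,g_1,\ldots\}$. As $U$ runs over a base at
$e$ of cardinality less than $\mathfrak b$, the functions
$k\mapsto\min\{l\geq k:g_l\in U\}$ are eventually dominated by one
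function $f$. So every neighborhood of $e$ meets
$\{g_k,\ldots,g_{f(k)}\}$ for all large $k$. The sets with this property
form a $\sigma$-compact family of infinite sets, and hence $\mathcal N$
is meager.

In case~(3), $\mathcal N$ is meager by Lemma~\ref{lem:precompact}.
\end{proof}

\section{Bounded subsets in groups of arbitrary cardinality}

\subsection{An algebraic observation}

\begin{lemma}\label{lem:triple}
Let $H$ be a subgroup of $G$, let $X\subseteq G$ be uncountable with
$|X|>|H|$, and let $g\in G$. Then $g=xyw$ for some $x,w\in X$ and
$y\in G$ such that $e,x,y,w$ lie in four different left cosets of $H$.
The same is true for right cosets.
\end{lemma}

\begin{proof}
Choose $w_1,w_2\in X\setminus H$ with $Hw_1\ne Hw_2$. The subgroup
$K=\langle H,g,w_1,w_2\rangle$ has cardinality less than $|X|$, so there
is $x\in X\setminus K$. Put $y_i=x^{-1}gw_i^{-1}$ for $i=1,2$. Since
$y_1^{-1}y_2=w_1w_2^{-1}\notin H$, the cosets $y_1H$ and $y_2H$ differ.
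Choose $i$ with $y_iH\ne xH$, and put $y=y_i$, $w=w_i$. The distinct
cosets $xH,yH$ lie outside $K$, while the distinct cosets $H,wH$ lie
inside $K$. For right cosets, apply this to $X^{-1}$ and $g^{-1}$ and
take inverses.
\end{proof}

\subsection{Construction along a chain of subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
If $\kappa=\aleph_0$, apply Theorem~\ref{thm:main} with
$\mathcal U=\bigcup_{X\in\mathcal X}\mathcal U_X$, where $\mathcal U_X$
is given by Lemma~\ref{lem:precompact}. In any group topology in which
a member of $\mathcal X$ is precompact, each nonempty open set contains
a product of two nonempty open sets, and these belong to $\mathcal U$.
So both factors are dense.

Now let $\kappa>\aleph_0$. We may assume that $\mathcal X$ is closed
under left and right translations. Take a countably infinite subgroup
$G_0\supseteq A_0\cup B_0$. By Theorem~\ref{thm:main}, $A_0B_0$ extends
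to an exact factorization $G_0=A^0B^0$. Let
$(X_\alpha,g_\alpha,\varepsilon_\alpha)_{\alpha<\kappa}$ list each
element of $\mathcal X\times G\times\{0,1\}$ exactly $\kappa$ times.

Following~\cite{PS}, we build an increasing chain of subgroups
$G_\alpha$ with $|G_\alpha|\leq|\alpha|+\aleph_0$, together with
increasing exact factorizations $G_\alpha=A^\alpha B^\alpha$. At limit
ordinals we take unions. Given $G_\alpha$, use Lemma~\ref{lem:triple}
to write
\[
 g_\alpha=x_\alpha y_\alpha w_\alpha,\qquad
 x_\alpha,w_\alpha\in X_\alpha,
\]
where $e,x_\alpha,y_\alpha,w_\alpha$ lie in different left cosets of
$G_\alpha$ if $\varepsilon_\alpha=0$, and in different right cosets if
$\varepsilon_\alpha=1$. Put
$G_{\alpha+1}=\langle G_\alpha,x_\alpha,y_\alpha,w_\alpha\rangle$.
Extend these four elements to a set $L_\alpha$ of representatives of
the left, respectively right, cosets of $G_\alpha$ in $G_{\alpha+1}$,
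and define
\[
 (A^{\alpha+1},B^{\alpha+1})=
 \begin{cases}
  (L_\alpha A^\alpha,\,B^\alpha),&\varepsilon_\alpha=0,\\
  (A^\alpha,\,B^\alpha L_\alpha),&\varepsilon_\alpha=1.
 \end{cases}
\]
This is an exact factorization of $G_{\alpha+1}$, and it extends the
previous one because $e\in L_\alpha$. Since $g_\alpha\in G_{\alpha+1}$,
the unions $A=\bigcup_\alpha A^\alpha$ and $B=\bigcup_\alpha B^\alpha$
form an exact factorization of $G$.

Fix $a_0\in A_0$ and $b_0\in B_0$, and let $X\in\mathcal X$. There are
$\kappa$ stages with $X_\alpha=Xa_0^{-1}$ and $\varepsilon_\alpha=0$.
Each gives a point $x_\alpha a_0\in A\cap X$ lying in
$G_{\alpha+1}\setminus G_\alpha$. Hence $|A\cap X|=\kappa$. The points
$b_0x_\alpha$ show in the same way that $|B\cap X|=\kappa$.

Finally, consider a group topology in which $X\in\mathcal X$ is
$\kappa$-bounded, and let $O$ be a nonempty open set. Choose $g\in G$
and a symmetric neighborhood $V$ of $e$ with
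$V^2gV^2\subseteq Oa_0^{-1}$. Take $Q$ with $|Q|<\kappa$ and
$X\subseteq QV\cap VQ$. To each of the $\kappa$ stages with
$(X_\alpha,g_\alpha,\varepsilon_\alpha)=(X,g,0)$, assign a pair
$(q,q')\in Q\times Q$ such that $x_\alpha\in Vq$ and $w_\alpha\in q'V$.
Since $2|Q|^2<\kappa$, some three stages $\alpha<\beta<\gamma$ receive
the same pair. Then
\[
 x_\gamma y_\beta w_\alpha
 =(x_\gamma x_\beta^{-1})\,g\,(w_\beta^{-1}w_\alpha)\in V^2gV^2.
\]
On the other hand,
$x_\gamma y_\beta w_\alpha a_0\in L_\gamma L_\beta L_\alpha A^0
\subseteq A$. Thus $A$ meets $O$. For $B$, choose $g$ and $V$ with
$V^2gV^2\subseteq b_0^{-1}O$, and use the stages labeled $(X,g,1)$ and
the element $b_0x_\alpha y_\beta w_\gamma\in B$.
\end{proof}

\subsection{Precompact and locally precompact groups}

\begin{corollary}
Every infinite group $G$ has an exact factorization into two subsets
of cardinality $|G|$ that are dense in all precompact group topologies
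on $G$ simultaneously.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:bounded} with $\mathcal X=\{G\}$.
\end{proof}

\noindent
In the terminology of~\cite{Pbox}, every infinite totally bounded group
$G$ is therefore box $|G|$-resolvable. This answers Question~1 of that
paper.

\begin{corollary}
An infinite topological group $G$ with a precompact neighborhood of $e$
has an exact factorization into two dense subsets if and only if all
its nonempty open sets have cardinality $|G|$.
\end{corollary}

\begin{proof}
For sufficiency, apply Theorem~\ref{thm:bounded} with
$\mathcal X=\{G,X\}$, where $X$ is a precompact neighborhood of $e$.
Conversely, let $G=AB$ be exact with dense factors, and let $O$ be
open and nonempty. For each $a\in A$, choose $b\in B\cap a^{-1}O$.
The map $a\mapsto ab$ is an injection of $A$ into $O$. Similarly
$|B|\leq|O|$. Hence $|G|=|A|\,|B|\leq|O|^2$, and so $|O|=|G|$.
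\end{proof}

\section{Groups without dense factorizations}

In this section an ordinal is identified with the set of smaller
ordinals, and $[Y]^{<\omega}$ denotes the family of finite subsets of
$Y$. An ultrafilter on $\kappa$ is \emph{uniform} if all its members
have cardinality $\kappa$.

\subsection{A lemma on ultrafilters}

\begin{lemma}\label{lem:ultra}
Under the assumptions of Theorem~\ref{thm:counter}, there is a uniform
ultrafilter $p$ on $\kappa$ with the following property. For every
function $h:[\kappa]^{<\omega}\times[\kappa]^{<\omega}\to\kappa$, some
$Y\in p$ satisfies
\begin{equation}\label{eq:free}
 h(s,t)\ne y\quad\text{whenever $y\in Y$ and $s,t\in[Y\cap y]^{<\omega}$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa$ be uncountable, and put
\[
 Y_h=\{y<\kappa:h(s,t)\ne y\text{ for all }s,t\in[y]^{<\omega}\}.
\]
It suffices to show that any finite intersection
$Y_{h_1}\cap\cdots\cap Y_{h_r}$ has cardinality $\kappa$, for then some
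uniform ultrafilter contains all the sets $Y_h$. Let
$\lambda\leq\kappa$ be regular and uncountable, and let
$\delta_0<\lambda$. Recursively choose $\delta_{j+1}<\lambda$ greater
than $\delta_j$ and than all those values $h_i(s,t)$ with
$s,t\in[\delta_j]^{<\omega}$ that are less than $\lambda$. Then
$\sup_j\delta_j$ is less than $\lambda$ and belongs to every $Y_{h_i}$.
So the intersection is unbounded in $\lambda$ and has cardinality at
least $\lambda$. The supremum of these cardinals $\lambda$ is $\kappa$.

Now let $\kappa=\aleph_0$, and let $p$ be a $Q$-point. Given $h$, choose
$0=m_0<m_1<\cdots$ such that $h(s,t)<m_{k+1}$ for all
$s,t\subseteq m_k$. Some $Y\in p$ meets each interval $[m_k,m_{k+1})$
at most once. Shrinking $Y$ within $p$, we may assume that the indices
of the intervals it meets are positive and have the same parity.
If $y\in Y\cap[m_k,m_{k+1})$, then $Y\cap y\subseteq m_{k-1}$. Hence
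$h(s,t)<m_k\leq y$ for all $s,t\subseteq Y\cap y$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $p$ from Lemma~\ref{lem:ultra}. Let $G=[\kappa]^{<\omega}$, with
symmetric difference as addition. Take the subgroups $[Y]^{<\omega}$,
$Y\in p$, as a base of neighborhoods of zero. This is the standard
linear group topology associated with a filter; see~\cite{Sip}. Since
$p$ is uniform, the topology is Hausdorff and all nonempty open sets
have cardinality $\kappa$.

Suppose that $A+B$ is a partial exact factorization. For $s,t\in G$,
there is at most one $y\notin s\cup t$ such that
\[
 s\cup\{y\}\in A,\qquad t\cup\{y\}\in B,
\]
because each such $y$ gives a different representation of $s+t$.
Let $h(s,t)$ be this $y$ if it exists, and $0$ otherwise. Choose
$Y\in p$ satisfying~\eqref{eq:free}, and put
\[
 Y_A=\{\max a:\varnothing\ne a\in A,\ a\subseteq Y\},\qquad
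 Y_B=\{\max b:\varnothing\ne b\in B,\ b\subseteq Y\}.
\]
If $y\in Y_A\cap Y_B$, then $h(s,t)=y$ for some finite
$s,t\subseteq Y\cap y$, contrary to~\eqref{eq:free}. So $Y_A$ and $Y_B$
are disjoint, and one of them, say $Y_A$, is not in $p$. Then
$Z=Y\setminus Y_A\in p$, and no nonempty member of $A$ is a subset
of $Z$. Thus $A$ misses the nonempty open set
$[Z]^{<\omega}\setminus\{\varnothing\}$ and is not dense.
\end{proof}

\noindent
The statement ``every countable nondiscrete Hausdorff topological group
has a dense exact factorization'' is thus false whenever a $Q$-point
exists, while its uncountable analogue is false outright. We have not
determined whether the countable statement is consistent with ZFC.
By Theorem~\ref{thm:baire}, the neighborhood filter of any
counterexample to it must fail to have the Baire property.

\vspace{6mm}
\noindent\textbf{Use of AI.}
This paper, including its proofs, was produced by an AI system.

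\end{document}
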